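\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Complete families from one explicit isogeny]{Complete Families of Indecomposable Abelian Varieties from One Explicit Isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14K10, 14D05, 14K02, 14H10}
\keywords{abelian variety, complete family, monodromy group, Kodaira fibration}

\begin{abstract}
We give a short proof of Flapan's theorem on complete families of indecomposable principally polarized abelian varieties with prescribed isogeny factors and symplectic monodromy. One explicit isogeny is used, and indecomposability follows from a parity argument. The factors need not be general. The proof applies unless there is a single varying factor, it is larger than the constant part, and the base has the largest permitted dimension. In that range we show that the original construction cannot work and that the original statement is sometimes false. A separate argument recovers the case that yields Kodaira fibrations of genus $3$.
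\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A polarized complex abelian variety is \emph{indecomposable} if it is not a product of two polarized abelian varieties of positive dimension. Simple abelian varieties are indecomposable, but so are many others, for example the Jacobian of a smooth curve covering a curve of smaller positive genus. Flapan \cite{Fla} studies complete families $f\colon\mathscr{A}\to B$ of such varieties. The invariant of interest is the \emph{connected monodromy group} $T(\mathscr{A})$, the identity component of the Zariski closure of the image of $\pi_1(B)$ in $GL(H^1(\mathscr{A}_b,\Q))$.

Our purpose is to give a simple proof of the main result of that paper, \cite[Theorem 1.1]{Fla}. Its numerical data are the dimension $g_0\ge0$ of the constant part, the dimensions $g_1,\dots,g_s\ge2$ of the $s\ge1$ varying factors, and the dimension $d$ of the base, where
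\[1\le d\le \min(g_1,\dots,g_s)-1.\]
Put $g=g_0+\dots+g_s$. The statement turns out to need a correction, which concerns only the range
\begin{equation}\label{exc}
s=1,\qquad g_0<g_1,\qquad d=g_1-1.
\end{equation}
We call the data \emph{exceptional} if all three conditions in \eqref{exc} hold.

\begin{thm}\label{main}
Let $A_0,\dots,A_s$ be any complex abelian varieties of dimensions $g_0,\dots,g_s$, and suppose that the data are not exceptional. Then there are infinitely many families $f\colon\mathscr{A}\to B$ of principally polarized abelian varieties of dimension $g$, whose moduli maps $B\to\mathcal{A}_g$ are finite and have distinct images, such that:
\begin{enumerate}
\item $B$ is smooth, connected and projective of dimension $d$.
\item All fibers of $f$ are indecomposable.
\item $\mathscr{A}$ is isogenous over $B$ to $A_0\times\mathscr{X}_1\times_B\dots\times_B\mathscr{X}_s$, for abelian schemes $\mathscr{X}_j$ whose fibers at one point $b_0\in B$ are isogenous to the $A_j$. A very general fiber of $\mathscr{X}_j$ has Mumford--Tate group $GSp_{2g_j}$.
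\item $T(\mathscr{A})=\prod_{j=1}^s Sp(H^1(A_j,\Q))$.
\end{enumerate}
\end{thm}

In the notation of \cite{Fla}, $A_0=A_{c,1}\times\dots\times A_{c,r}$ and $A_j=A_{v,j}$. There the factors are assumed pairwise non-isogenous, the $A_{v,j}$ are assumed general, and the moduli map is only required to be generically finite (``maximal variation''). Property (3) is expressed there by saying that a very general fiber is isogenous to $A_0\times\dots\times A_s$. An isogeny class is a countable subset of $\mathcal{A}_g$, so this must be read as allowing the general factors to move, which is what (3) spells out.

\begin{cor}
For non-exceptional data, $\prod_{j=1}^sSp_{2g_j}$ is the connected monodromy group of a family of indecomposable principally polarized abelian varieties of dimension $g$, of maximal variation, over a smooth projective base of dimension $d$.
\end{cor}

\subsection{The exceptional range and Kodaira fibrations}
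The range \eqref{exc} is not excluded in \cite{Fla}. No lower bound is placed on $r$ there, and $r=0$ is needed for \cite[Corollary 1.2]{Fla}. We prove three things about this range.
\begin{itemize}
\item For $(g_0,g_1)=(0,2)$ and $(0,3)$ the asserted families do not exist (Proposition \ref{false}). So the statement cannot be proved without some restriction.
\item For all exceptional data the construction in \cite{Fla} produces a decomposable fiber, whichever Hecke translate is used (Proposition \ref{obstruction}).
\item For $(g_0,g_1)=(1,2)$ the statement is nevertheless true (Proposition \ref{genus3}). This is the case that gives Kodaira fibrations of genus $3$ with monodromy $Sp_4$, as in \cite[Corollary 8.1]{Fla} and \cite{FlaKod}.
\end{itemize}
We neither prove nor disprove the remaining exceptional cases, in all of which $g_1\ge3$. For $g_0=0$ they belong to the problem, raised in \cite{GMST}, of finding the largest compact subvarieties through a very general point of the indecomposable locus of $\mathcal{A}_g$.

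\subsection{Ideas from the proof of Theorem \ref{main}}
We keep Flapan's plan: apply an isogeny to a product of universal families, then restrict to a complete intersection in the Satake--Baily--Borel compactification. The difference lies in the isogeny. In \cite{Fla} it comes from a general element of $Sp(2g,\Q)$, found by comparing isogenies with polarized isogenies, specializing to products of elliptic curves, and counting dimensions by induction over partitions.

We instead write down one lattice. When there are no homomorphisms between the factors, a splitting of the corresponding abelian variety splits each factor. The lattice links every two factors, so the indecomposable factors all lie on the same side of the splitting. It also makes the polarization even on the one factor that may become decomposable, so no principally polarized piece of that factor can lie on the other side. The monodromy then comes directly from the Lefschetz theorem.

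Gluing polarized abelian varieties along torsion is a classical technique; see Frey--Kani \cite{FK} and Serre's construction in \cite{Lau}. That a gluing of two simple non-isogenous varieties is indecomposable is also known; compare \cite[Lemma 3.1]{Ryb}. Proposition \ref{criterion} extends that argument by allowing one factor to be arbitrary. The density of isogeny classes, used in Lemma \ref{basepoint}, is standard.

\subsection{Organization}
Section \ref{sections} treats linear sections and Section \ref{loci} gives two codimension estimates. Section \ref{lattice} introduces the lattice, and Section \ref{proof} proves Theorem \ref{main}. Section \ref{exceptional} deals with the exceptional range and is not used in that proof.

\section{Linear Sections of the Satake--Baily--Borel Compactification}\label{sections}

We say that a subset of a complex manifold has \emph{codimension at least $k$} if it is covered by countably many locally closed complex submanifolds of codimension at least $k$.

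Let $\Gamma$ be the product of the principal congruence subgroups of level $4$ in $Sp(2g_j,\Z)$, for $1\le j\le s$. It acts freely on the product of Siegel spaces $\mathcal{D}=\HH_{g_1}\times\dots\times\HH_{g_s}$. The quotient
\[\mathcal{Z}=\Gamma\backslash\mathcal{D}=\mathcal{A}_{g_1}[4]\times\dots\times\mathcal{A}_{g_s}[4]\]
is a smooth fine moduli space with fundamental group $\Gamma$. Its Satake--Baily--Borel compactification $\mathcal{Z}^*$ is projective, with boundary of codimension $\min(g_1,\dots,g_s)>d$ \cite{BB}.

\begin{lem}\label{slice}
Let $z\in\mathcal{Z}$ and let $\Sigma\subset\mathcal{Z}$ have codimension at least $d+1$. There is a smooth connected projective $B\subset\mathcal{Z}$ of dimension $d$ through $z$ such that $B\cap\Sigma\subset\{z\}$ and $\pi_1(B)\to\Gamma$ is surjective.
\end{lem}

\begin{proof}
Put $n=\dim\mathcal{Z}$, embed $\mathcal{Z}^*$ in a projective space, and consider the linear subspaces $H$ of codimension $n-d$ through $z$. Passing through a second given point imposes $n-d$ conditions on $H$. The set $(\Sigma\cup(\mathcal{Z}^*\setminus\mathcal{Z}))\setminus\{z\}$ is covered by countably many manifolds of dimension less than $n-d$, so almost every $H$ misses it. A general $H$ is transverse to $\mathcal{Z}$ at $z$, and also elsewhere by Bertini's theorem. Choose $H$ with all these properties and put $B=H\cap\mathcal{Z}^*$.

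The quasi-projective Lefschetz theorem \cite[Part II, \S\S1.2, 5.1]{GM} says that a general positive-dimensional linear section of a smooth connected quasi-projective variety is connected, and that its fundamental group surjects onto that of the variety. The subspaces of codimension $n-d$ that miss the boundary and are transverse to $\mathcal{Z}$ form a Zariski open, hence connected, subset of the full Grassmannian. By Ehresmann's theorem their sections are isotopic in $\mathcal{Z}$. So $B$ has these two properties as well.
\end{proof}

\section{The Non-simple Locus}\label{loci}

Indices $i,j,t$ run through $0,\dots,s$, with $0$ omitted if $g_0=0$. Let $L_j$ be the symplectic lattice with basis $a_{jk},b_{jk}$ for $1\le k\le g_j$, and let $V_j=L_j\otimes\Q$. Form the orthogonal sums $L=\bigoplus L_j$ and $V=\bigoplus V_j$. In the coordinates $v=\sum(x_{jk}a_{jk}+y_{jk}b_{jk})$ the symplectic form on $V$ is
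\[\psi(v,v')=\sum_{j,k}(x_{jk}y'_{jk}-y_{jk}x'_{jk}).\]

For a symplectic subspace $W\subset V$, let $\HH(W)$ be the Siegel space of complex structures $J$ on $W_\R$ for which $\psi(v,Jv')$ is symmetric and positive definite. If $\dim W=2h$, then $\dim\HH(W)=h(h+1)/2$. We identify $\mathcal{D}$ with $\prod_{j\ge1}\HH(V_j)$. Each $J_j\in\HH(V_j)$ makes $X_j=V_{j,\R}/L_j$ a principally polarized abelian variety.

\begin{lem}\label{codim}
Fix $J_0$, and let $j\ge1$.
\begin{enumerate}
\item The subset of $\HH(V_j)$ where $X_j$ is not simple has codimension at least $g_j-1$.
\item For $i<j$, the subset of $\mathcal{D}$ where $\Hom(X_i,X_j)\ne0$, or equivalently $\Hom(X_j,X_i)\neq0$, has codimension at least $g_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $J_j$ preserves $U_\R$, where $U\subset V_j$ is a subspace of dimension $2k$. By positivity $U$ is symplectic, and $J_j\in\HH(U)\times\HH(U^\perp)$, the complement being taken in $V_j$. For $0<k<g_j$ this submanifold has codimension $k(g_j-k)\ge g_j-1$. There are countably many $U$, so (1) follows.

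For (2), fix one of the countably many nonzero linear maps $u\colon V_i\to V_j$, and let $U$ be its image. The analytic condition $J_ju=uJ_i$ prescribes $J_j$ on $U_\R$ in terms of $J_i$. With the other coordinates fixed, it therefore confines $J_j$ to a copy of $\HH(U^\perp)$. This has codimension at least $\dim\HH_{g_j}-\dim\HH_{g_j-1}=g_j$.
\end{proof}

\section{An Explicit Lattice and the Decomposable Locus}\label{lattice}

Let $\Lambda\subset V$ be the set of vectors such that, for each $k$,
\begin{itemize}
\item the coordinates $x_{jk}$ either all lie in $\Z$ or all lie in $\frac12+\Z$, and
\item the coordinates $y_{jk}$ are integers with even sum.
\end{itemize}
Here $j$ runs over the indices with $g_j\ge k$. For each $k$ these two conditions define lattices dual to each other under the dot product, usually called $D_n^*$ and $D_n$. Hence $\psi$ is integral and unimodular on $\Lambda$. Also $2L\subset\Lambda\subset\frac12L$. We need two further properties:
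\begin{enumerate}
\item[(a)] If $i\ne j$, then $b_{i1}+b_{j1}\in\Lambda$ and $b_{i1}\notin\Lambda$.
\item[(b)] If $g_t\le g_j$ for some $j\ne t$, then $\psi$ takes only even values on $\Lambda\cap V_t$.
\end{enumerate}
The first is immediate. For the second, let $v\in\Lambda\cap V_t$ and $k\le g_t$. Then $x_{tk}$ is an integer because $x_{jk}=0$, and $y_{tk}=\sum_iy_{ik}$ is even.

A tuple $J=(J_j)\in\prod_j\HH(V_j)$ makes
\[Y=V_\R/\Lambda\]
a principally polarized abelian variety. Its abelian subvariety $Y_j=V_{j,\R}/(\Lambda\cap V_j)$ is isogenous to $X_j$ and depends only on $J_j$. We give $Y_j$ the induced polarization.

By a \emph{projector} of a polarized abelian variety we mean an idempotent endomorphism that is self-adjoint for the Riemann form. Projectors $e$ correspond to polarized product decompositions, with factors the images of $e$ and $1-e$. So a variety is indecomposable exactly when its only projectors are $0$ and $1$.

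\begin{prop}\label{criterion}
Suppose that $\Hom(Y_i,Y_j)=0$ for all $i\ne j$. Suppose also that all the $Y_j$ are indecomposable, with the possible exception of one $Y_t$ such that $g_t\le g_j$ for some $j\ne t$. Then $Y$ is indecomposable.
\end{prop}

\begin{proof}
Let $e$ be a projector of $Y$. By the first hypothesis it preserves every $V_j$, so it restricts to a projector of every $Y_j$. On each indecomposable $Y_j$ it is thus $0$ or $1$. It cannot be $1$ on $Y_i$ and $0$ on $Y_j$, since it would then send $b_{i1}+b_{j1}$ to $b_{i1}$, contradicting (a). Replacing $e$ by $1-e$ if necessary, we may assume that $e$ vanishes on every indecomposable $Y_j$.

If there is no exception, then $e=0$. Otherwise $e\Lambda\subset\Lambda\cap V_t$, so $\psi$ is even on $e\Lambda$ by (b). But $e\Lambda$ is an orthogonal direct summand of $\Lambda$, so $\psi$ is also unimodular on it. Hence $e\Lambda=0$.
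\end{proof}

The next lemma lets us start from arbitrary $A_0,\dots,A_s$.

\begin{lem}\label{basepoint}
There is a tuple $J$ such that $X_j$ is isogenous to $A_j$ for every $j$, and both $Y$ and $Y_0$ are indecomposable.
\end{lem}

\begin{proof}
Indecomposability of $Y$ is an open condition on $J$. Indeed, let $J^\nu\to J$, and let $e^\nu\ne0,1$ be a projector for $J^\nu$. Then $e^\nu$ is an orthogonal projection for the inner product $\psi(v,J^\nu v')$. These inner products converge to that of $J$, so the $e^\nu$ are bounded in the lattice $\End(\Lambda)$. Some value therefore occurs infinitely often, and it commutes with $J$. The same argument applies to $Y_0$.

The open set where both are indecomposable is nonempty. By Proposition \ref{criterion} it contains every $J$ for which the $X_j$ are simple and pairwise non-isogenous, as they are for very general $J$.

Each $A_j$ is isogenous to a principally polarized variety, so some tuple realizes the required isogeny classes. So does every conjugate of that tuple by a rational point of $\prod_jSp(V_j)$. These conjugates are dense, because $Sp(V_{j,\R})$ acts transitively on $\HH(V_j)$ and is generated by transvections, each of which is a limit of rational transvections. One of the conjugates therefore lies in our open set.
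\end{proof}

\section{Complete Families with Prescribed Factors}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a tuple as in Lemma \ref{basepoint}. Keep its component $J_0$ fixed from now on, and let $z\in\mathcal{Z}$ be the image of its other components.

Let $\mathscr{X}_j$ be the pullback to $\mathcal{Z}$ of the universal family over $\mathcal{A}_{g_j}[4]$, and put $\mathscr{X}=X_0\times\mathscr{X}_1\times_{\mathcal{Z}}\dots\times_{\mathcal{Z}}\mathscr{X}_s$. The level structure identifies $\mathscr{X}[4]$ with the constant group $\frac14L/L$. The quotient of $\mathscr{X}$ by the subgroup $\frac12\Lambda/L$ is an abelian scheme $\mathscr{Y}\to\mathcal{Z}$, principally polarized by $4\psi$. Multiplication by $2$ identifies its fibers with the varieties $Y$ of Section \ref{lattice}.

Let $\Sigma\subset\mathcal{Z}$ be the set of points where at least one of the following occurs:
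\begin{enumerate}
\item[(i)] $\Hom(X_i,X_j)\ne0$ for some $i\ne j$;
\item[(ii)] two of $X_1,\dots,X_s$ are not simple;
\item[(iii)] some $X_t$ with $t\ge1$ and $g_t\ge d+2$ is not simple.
\end{enumerate}
Since $g_j\ge d+1$ for $j\ge1$, Lemma \ref{codim} shows that these loci have codimension at least $d+1$, $2d$ and $d+1$ respectively. So Lemma \ref{slice} applies to $z$ and $\Sigma$, and gives a variety $B$ satisfying (1). Put $\mathscr{A}=\mathscr{Y}|_B$ and $b_0=z$.

We check (2). The fiber at $z$ is indecomposable by Lemma \ref{basepoint}. At any other point of $B$ there are no nonzero homomorphisms between distinct $Y_j$, the variety $Y_0$ is indecomposable, and $Y_1,\dots,Y_s$ are simple with at most one exception $Y_t$. If there is an exception, then $g_t=d+1$. When $s\ge2$, this gives $g_t\le g_j$ for any other $j\ge1$. When $s=1$, it gives $g_t\le g_0$, because the data are not exceptional. In all cases Proposition \ref{criterion} shows that the fiber is indecomposable.

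The monodromy group on $H_1(\mathscr{A}_{b_0},\Q)=V$ is $\Gamma$, acting trivially on $V_0$. It is Zariski dense in $\prod_{j\ge1}Sp(V_j)$, and dualizing gives (4). The first sentence of (3) holds by construction. The second follows from (4), since the Mumford--Tate group of a very general fiber contains the scalars and a finite-index subgroup of the monodromy group \cite[Proposition 7.5]{Del}.

Finally, only countably many points of $\mathcal{Z}$ have fiber in a given isogeny class, because the corresponding complex structures are conjugate under the countable group $GL(V)$. So the proper map $B\to\mathcal{A}_g$ is finite. Given finitely many families constructed as above, choose in each a fiber not isogenous to $\mathscr{Y}_z$. Add to $\Sigma$ the countably many points whose fiber is isogenous to a chosen one. The construction then gives a family with a new image in $\mathcal{A}_g$. Hence there are infinitely many.
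\end{proof}

\section{The Exceptional Range and Kodaira Fibrations}\label{exceptional}

In this section $s=1$, $g_0<g_1$ and $d=g_1-1$.

\subsection{Two obstructions}

\begin{prop}\label{false}
If $g_0=0$ and $g_1\in\{2,3\}$, no family of maximal variation satisfies (1) and (2) of Theorem \ref{main}.
\end{prop}

\begin{proof}
For $g=2,3$ the Torelli morphism is a bijection from the coarse space $\mathcal{M}_g$ onto the indecomposable locus of $\mathcal{A}_g$ \cite{OU}. That locus is normal, so the bijection is an isomorphism. The family would thus give a complete subvariety of $\mathcal{M}_g$ of dimension $g-1$. By Diaz's theorem \cite{Diaz}, such subvarieties have dimension at most $g-2$.
\end{proof}

Choosing a Hecke translate, as in \cite{Fla}, amounts to replacing $\Lambda$ by some other lattice $M\subset V$ on which $\psi$ is unimodular. No choice succeeds here.

\begin{prop}\label{obstruction}
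Fix such an $M$, a complex structure $J_0$, and a torsion-free congruence subgroup $\Gamma'\subset Sp(V_1)$ preserving $M$. Let $B\subset\Gamma'\backslash\HH(V_1)$ be a $d$-dimensional complete intersection of ample divisors of the Satake--Baily--Borel compactification. Then $V_\R/M$ is decomposable at some point of $B$.
\end{prop}

\begin{proof}
Put $M_j=M\cap V_j$, and let $(\delta_1,\dots,\delta_{g_1})$ be the type of $\psi$ on $M_1$, with $\delta_1\mid\dots\mid\delta_{g_1}$. Since $M$ is unimodular,
\[\bigoplus_k(\Z/\delta_k)^2\cong M_1^\vee/M_1\cong M/(M_0\oplus M_1)\cong M_0^\vee/M_0.\]
The last group is generated by $2g_0<2g_1$ elements, so $\delta_1=1$. Thus $M_1$ contains a unimodular sublattice of rank $2$, which is an orthogonal summand of $M$. Let $U\subset V_1$ be its span. Then $V_\R/M$ is decomposable along $\HH(U)\times\HH(U^\perp)$, which has codimension $g_1-1=d$. The Zariski closed locus of decomposable fibers therefore has a component of codimension at most $d$. By ampleness the closure of this component meets $B$, and $B$ contains no boundary point.
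\end{proof}

If $g_0>0$, and both $J_0$ and the point of $\HH(U)\times\HH(U^\perp)$ are very general, this decomposable variety has no repeated isogeny factor. So \cite[Corollary 5.6]{Fla}, according to which the decomposable points of a general Hecke translate all have a repeated factor, fails for $\mathcal{A}_{g_0}[n]\times\mathcal{A}_{g_1}[n]$.

\subsection{Kodaira fibrations of genus $3$}
For $(g_0,g_1)=(1,2)$ we avoid Proposition \ref{obstruction} by first passing to a level set of a modular function.

Let $K(7)\subset Sp(4,\Q)$ be the paramodular group, so that $\mathcal{P}=K(7)\backslash\HH_2$ is the moduli space of abelian surfaces with a polarization of type $(1,7)$. The surface $P_\Omega$ attached to $\Omega=\left(\begin{smallmatrix}\tau&z\\z&\omega\end{smallmatrix}\right)$ is isogenous to the principally polarized surface with period matrix $\Omega$. The decomposable surfaces form the image $\mathcal{H}$ of $\{z=0\}$. The boundary of the Satake--Baily--Borel compactification $\mathcal{P}^*$ is the union of two irreducible curves, exchanged by the Fricke involution $\mu_7$ (see \cite[\S2]{GPY}).

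The preimage in $\HH_2$ of a \emph{Humbert surface of discriminant $D>0$} is a union of hypersurfaces
\begin{equation}\label{humbert}
7f(z^2-\tau\omega)+7c\omega+bz+a\tau+e=0,\qquad D=b^2-28(ac+ef),
\end{equation}
with $a,b,c,e,f\in\Z$ \cite[\S1.3]{GN}. If $D$ is not a square, \eqref{humbert} implies that $\Q(\sqrt D)$ embeds in $\End(P_\Omega)\otimes\Q$ \cite[Chapter IX]{vdG}.

Write $q,\zeta,\xi$ for $e^{2\pi i\tau},e^{2\pi iz},e^{2\pi i\omega}$. We use the following special case of the Gritsenko--Nikulin form of Borcherds products (\cite[Theorem 2.1]{GN}, \cite[Theorem 3.3]{GPY}). Let $\phi=\sum c(n,r)q^n\zeta^r$ be a weak Jacobi form of weight $0$ and index $7$, with integer coefficients that vanish for $n\le0$. Then for some $\lambda$ the product
\begin{equation}\label{product}
\Psi(\Omega)=\prod_{n,m\ge1}\ \prod_{r\in\Z}\bigl(1-q^n\zeta^r\xi^{7m}\bigr)^{c(nm,r)}=1-\phi\,\xi^7+\cdots
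\end{equation}
converges for $\im\Omega>\lambda I$. It extends to a meromorphic function on $\HH_2$ invariant under $K(7)$ and $\mu_7$. Its divisor consists of Humbert surfaces, and the multiplicity of one of discriminant $D$ is a sum of coefficients $c(n,r)$ with $r^2-28n=k^2D$ for integers $k\ge1$. As the boundary has codimension $2$, such a $\Psi$ is a rational function on $\mathcal{P}^*$.

We take
\[\phi=\Delta\,\phi_{-2,1}^6\,\phi_{0,1}.\]
Here $\Delta$ is the normalized cusp form of weight $12$, and $\phi_{-2,1},\phi_{0,1}$ are the standard integral weak Jacobi forms of index $1$ and weights $-2,0$. The form $\phi_{-2,1}$ vanishes at $z=0$ \cite[\S9]{EZ}. For $t\in\C$, let $S_t$ be the closure in $\mathcal{P}^*$ of the set of points of $\mathcal{P}$ where $\Psi$ is regular with value $t$.

\begin{lem}\label{level}
The function $\Psi$ is nonconstant, and every component of its divisor has nonsquare discriminant. For $t\ne1$, the set $S_t$ is disjoint from $\mathcal{H}$ and contains only finitely many boundary points.
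\end{lem}

\begin{proof}
Nonconstancy is visible in \eqref{product}. The coefficient $c(n,r)$ depends only on $r^2-28n$ and on $r$ modulo $14$, so in listing the nonzero ones we may assume $|r|\le7$. They have $n\ge1$, so the only possible positive values of $r^2-28n$ are $8$ and $21$. Hence the divisor of $\Psi$ involves only nonsquare discriminants $D<28$.

Such a hypersurface \eqref{humbert} misses $\{z=0\}$. Indeed, on $z=0$ the equation reads $a\tau+e=7\omega(f\tau-c)$. If $f=c=0$, then $D=b^2$. Otherwise $7\omega=(a\tau+e)/(f\tau-c)$ has positive imaginary part, so $-(ac+ef)\ge1$ and $D\ge28$.

Thus $\Psi$ is holomorphic along $\{z=0\}$. Since $\phi(\tau,0)=0$, we have $\sum_rc(n,r)=0$ for all $n$. By \eqref{product} and analytic continuation, $\Psi=1$ on $\{z=0\}$. So $S_t\cap\mathcal{H}=\emptyset$.

Consider a point $\tau_0$ with $\im\tau_0>\lambda$ on the boundary curve $\im\omega=\infty$. A sequence in $\mathcal{P}$ converging to it has representatives with $\tau\to\tau_0$, with $z$ bounded and with $\im\omega\to\infty$. Along such a sequence $\Psi\to1$, by \eqref{product}. Hence $S_t$ does not contain this boundary curve, and so meets it in a finite set. Invariance under $\mu_7$ gives the same for the other curve.
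\end{proof}

\begin{prop}\label{genus3}
Let $A_0=E$ be any elliptic curve and let $A_1$ be very general in $\mathcal{A}_2$. Then the conclusions of Theorem \ref{main} hold with $s=d=1$.
\end{prop}

\begin{proof}
As in the proof of Lemma \ref{codim}, the locus $\Sigma\subset\mathcal{P}$ where $\Hom(E,P_\Omega)\ne0$ is a countable union of images of $\HH_1$. Along each of these, $P_\Omega$ is isogenous to $E\times E'$ with $E'$ varying. When $E'$ is not isogenous to $E$, the algebra $\End(E\times E')\otimes\Q$ contains no real quadratic field. By Lemma \ref{level}, none of these curves lies in the divisor of $\Psi$. Each therefore lies in $S_t$ for at most one $t$, and $S_t\cap\Sigma$ is countable for all but countably many $t$.

Let $x\in\mathcal{P}$ be the image of a period matrix of $A_1$. As $A_1$ is very general, its Mumford--Tate group is $GSp_4$, we have $x\notin\Sigma$, and $\Psi$ is regular at $x$ with a value $t\ne1$ for which $S_t\cap\Sigma$ is countable. By Lemma \ref{level}, only countably many points of the projective surface $S_t$ lie in $\Sigma$, in $\mathcal{H}$ or in the boundary. A very general hyperplane through $x$ misses them all. We obtain a complete irreducible curve $C\subset\mathcal{P}\setminus(\mathcal{H}\cup\Sigma)$ through $x$.

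Over a smooth connected finite cover $B$ of $C$ there is a corresponding family $\mathscr{X}_1$ of polarized surfaces with constant $7$-torsion. Give $E$ the polarization of degree $7$, and choose an anti-isometry from $E[7]$ to the kernel of the polarization of $\mathscr{X}_1$. Its graph is maximal isotropic, so the quotient $\mathscr{A}$ of $E\times\mathscr{X}_1$ by this graph is principally polarized.

Each fiber of $\mathscr{A}$ is the sum of the subvarieties $E$ and $\mathscr{X}_{1,b}$, which meet in $E[7]$. A projector preserves both, since $C$ misses $\Sigma$. It is $0$ or $1$ on each, since $C$ misses $\mathcal{H}$. The two values agree, because they agree on $E[7]$. So every fiber is indecomposable.

By Andr\'e's theorem \cite[Theorem 1]{And}, the connected monodromy group of $\mathscr{X}_1$ is normal in the derived group of the generic Mumford--Tate group, which here is $Sp_4$. It is nontrivial, since otherwise a finite cover of $B$ would map nonconstantly to $\HH_2$. So it equals $Sp_4$. Property (3), finiteness of the moduli map, and the existence of infinitely many families follow as in Section \ref{proof}.
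\end{proof}

Each of these families gives a complete curve in $\mathcal{M}_3$. After a finite base change it is therefore the family of Jacobians of a Kodaira fibration of genus $3$, with constant part $E$ and connected monodromy group $Sp_4$.

\end{document}
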